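\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{lemA}{Lemma A}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title{On the Polynomial Carleson Operator: a Proof by Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Carleson's theorem, Stein's conjecture, polynomial phase, dyadic shift.}
\subjclass[2020]{42A20, 42A50.}

\begin{abstract}
We give a short, self-contained proof that the polynomial Carleson operator $C_d$ is bounded on $L^p$ for $1<p<\infty$. In particular it is of strong type $(p,r)$ on the torus for $1<r<p<\infty$. We pass to a dyadic shift and split its coefficients according to the size of the local averages. The stopping-time construction at the center of the recent proof of Fragkos and Krause is then replaced by one telescoping sum for a convex function.
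\end{abstract}

\maketitle

\section{\bf Introduction}

Let $d\ge1$, let $\Q_d$ be the space of real polynomials of degree at most $d$, and let $\TT=[-\frac12,\frac12]$. The polynomial Carleson operator acts on $1$-periodic $C^1$ functions by
\[
C_df(x):=\sup_{Q\in\Q_d}\Big|\,p.v.\int_{\TT}e^{iQ(y)}f(x-y)\,\frac{dy}{y}\Big|.
\]
Integrating over $\R$ instead, with $f\in C^1_c(\R)$, gives an operator that we call $C_d^{\R}$. Our aim is a simple proof of the following.

\begin{thm}
For $1<p<\infty$,
\[
\|C_df\|_{L^p(\TT)}\lesssim_{p,d}\|f\|_{L^p(\TT)}
\qquad\text{and}\qquad
\|C^{\R}_df\|_{L^p(\R)}\lesssim_{p,d}\|f\|_{L^p(\R)}.
\]
\end{thm}

H\"older's inequality then gives the main theorem of Lie's paper \cite{L08}:

\begin{cor}
For $1<r<p<\infty$ we have $\|C_df\|_{L^r(\TT)}\lesssim_{p,d}\|f\|_{L^p(\TT)}$.
\end{cor}

For $d=1$ the Theorem is due to Carleson \cite{C} and Hunt \cite{H}, with later proofs by Fefferman \cite{F} and by Lacey and Thiele \cite{LT}. The general case was conjectured by Stein \cite{S,SW} and proved by Lie \cite{L20}, following \cite{L09,L08}. It was extended to higher dimensions in \cite{Z} and to doubling metric measure spaces in \cite{BDJST}. These proofs for general $d$ organize time-frequency tiles into trees and forests.

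The simplest approach known to us is that of Fragkos and Krause, developed for polynomial phases in \cite{FK1} and condensed for $d=1$ in \cite{FK2}. At each height $\delta$ they select a controlled number of representative phases. They estimate each representative outside a very small set, and they compare an arbitrary phase with a representative at the cost of $O(\log(2/\delta))$ scales. Our proof has the same outline, and our Proposition \ref{p2} is a variant of \cite[Lemma 4]{FK2}. Pointwise estimates outside exceptional sets go back to \cite{C}, and are also the basis of Di Plinio's recent work \cite{DP}.

The hard step for Fragkos and Krause is the estimate for one phase (\cite[Proposition 4.1]{FK1}, \cite[Proposition 1]{FK2}). Even in \cite{FK2} it requires two shifted grids, a stopping time that alternates between two kinds of intervals, and a packing lemma. One must then locate a master interval, replace the function by a bounded one, and control the error by a weighted maximal inequality. We remove this whole construction by three changes.
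\begin{enumerate}
\item We first replace the Hilbert transform by a dyadic shift. Only the nested intervals containing a given point then contribute at that point.
\item We split each Haar coefficient by a Lipschitz cutoff in the two averages that define it. As a result the scales need not be grouped into blocks, and no smallness hypothesis has to be passed from a phase to its representative.
\item The one-phase estimate now comes from a telescoping sum for the convex function $(\delta^2+|z|^2)^{1/2}$; see \eqref{tele}.
\end{enumerate}

The averaging formula behind (1) is Petermichl's \cite{P}; we reprove it. Haar multipliers with Walsh modulations have been used before as a model for the Carleson operator \cite[\S3.5.1]{Z2}. The computation in (3) is a discrete form of the classical bound for the local time of a martingale \cite[Chapter VI]{RY}, and it takes over the role of the upcrossing argument in \cite{FK1,FK2}. Only the proof is new here. We do not treat the general kernels, the discrete operators or the variation norms of \cite{FK1}.

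Section 2 fixes the notation and Section 3 reduces the problem to the dyadic shift. Section 4 compares two phases. Section 5 states two propositions, from which the Theorem is deduced in Section 6; they are proved in Section 7. The Appendix contains the one oscillatory integral estimate that we need.

\section{\bf Notations and construction of the dyadic shift}

Implicit constants may depend on $p$ and $d$, and on other parameters only when these are indicated. For an interval $I$ with left half $I_-$ and right half $I_+$, put
\[
\av{h}_I:=\frac1{|I|}\int_Ih,\qquad
b_I:=\one_{I_+}-\one_{I_-},\qquad
a_I:=b_{I_+}-b_{I_-}.
\]
Thus $a_I$ takes the values $1,-1,-1,1$ on the four quarters of $I$. As $I$ ranges over the (half-open) dyadic intervals, the $a_I$ are orthogonal, and $\int a_I^2=|I|$. The \emph{Haar coefficient} and the \emph{amplitude} of $h$ on $I$ are
\[
\Delta_Ih:=\av{h\,b_I}_I=\tfrac12\big(\av h_{I_+}-\av h_{I_-}\big),\qquad
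m_I(h):=\max_{\pm}|\av h_{I_\pm}|.
\]
Note that $|\Delta_Ih|\le m_I(h)\le2\av{|h|}_I$.

Fix an integer $K\ge0$, and let $\D$ be the finite family of dyadic intervals $I\subseteq[0,1)$ with $|I|\ge2^{-K}$. No constant will depend on $K$. The dyadic shift and its maximal modulation are
\[
Sh:=\sum_{I\in\D}(\Delta_Ih)\,a_I,\qquad
Tf:=\sup_{Q\in\Q_d}|S(e^{iQ}f)|.
\]
We measure a phase on an interval by
\[
\|Q\|_I:=|I|\sup_I|Q'|,\qquad\text{so that}\qquad
\|Q\|_I\le\frac{|I|}{|J|}\,\|Q\|_J\quad\text{for }I\subseteq J.
\]

We use three classical facts without proof (see \cite{G}).
\begin{itemize}
\item The dyadic maximal operator $Mh(x):=\sup_{I\ni x}\av{|h|}_I$ is bounded on $L^q$ for $1<q<\infty$.
\item (John--Nirenberg.) Let $\Psi$ have mean zero on a dyadic interval $J$, and suppose that $\int_L|\Psi-\av\Psi_L|^2\le B|L|$ for all dyadic $L\subseteq J$. Then $\int_J|\Psi|^q\lesssim_qB^{q/2}|J|$ for $1<q<\infty$.
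\item (Marcinkiewicz.) A sublinear operator of weak types $(p_0,p_0)$ and $(p_1,p_1)$ is bounded on $L^p$ for $p_0<p<p_1$. The bound depends only on the exponents and the two weak-type constants.
\end{itemize}

\section{\bf Discretization}

\subsection{Reduction to the shift}

\begin{lem}\label{red}
The Theorem follows from the estimate
\begin{equation}\label{model}
\|Tf\|_{L^p[0,1)}\lesssim\|f\|_{L^p[0,1)},\qquad\text{uniformly in }K.
\end{equation}
\end{lem}

\begin{proof}
Write $Hh(x)=p.v.\int_\R h(x-y)\,dy/y$. The space $\Q_d$ is invariant under affine changes of variable, so $C_d^\R f=\sup_Q|H(e^{iQ}f)|$.

Fix $\nu\in\mathbb N$. For $1\le t\le2$ and $0\le s<2^\nu t$, let $S^{s,t}h:=\sum_I(\Delta_Ih)a_I$, where $I$ runs over the intervals $s+2^kt\,[j,j+1)$ with $j,k\in\mathbb Z$ and $|k|\le\nu$. On each of the longest of these intervals, $S^{s,t}$ is an affine copy of $S$ with $K=2\nu$. Hence \eqref{model} gives
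\begin{equation}\label{grids}
\big\|\sup_Q|S^{s,t}(e^{iQ}f)|\big\|_{L^p(\R)}\lesssim\|f\|_{L^p(\R)}.
\end{equation}
All suprema may be taken over polynomials with rational coefficients, so they are measurable.

Let $a=a_{[0,1)}$, $b=b_{[0,1)}$ and $\varphi(u):=\int a(v+u)b(v)\,dv$. The function $\varphi$ is bounded and supported in $[-1,1]$. It is odd, because $a$ is even and $b$ is odd about $\frac12$. Moreover,
\[
\int_0^\infty\varphi=\int_0^1b(v)\int_v^1a(w)\,dw\,dv
=\int_0^1\operatorname{dist}\big(v,\{0,\tfrac12,1\}\big)\,dv=\frac18.
\]
The intervals of length $\ell=2^kt$ contribute to $S^{s,t}$ the kernel
\[
\frac1\ell\sum_{j\in\mathbb Z}a\Big(\frac{x-s}\ell-j\Big)\,b\Big(\frac{y-s}\ell-j\Big),
\]
whose mean over $s$ is $\ell^{-1}\varphi((x-y)/\ell)$. So if we average $S^{s,t}$ in $s$ and integrate against $dt/t$ over $[1,2]$, we obtain convolution with
\[
\kappa_\nu(z)=\int_{2^{-\nu}}^{2^{\nu+1}}\varphi\Big(\frac z\ell\Big)\frac{d\ell}{\ell^2}
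=\frac1z\int_{2^{-\nu-1}|z|}^{2^\nu|z|}\varphi(u)\,du.
\]
By \eqref{grids} and Minkowski's inequality, $\|\sup_Q|\kappa_\nu*(e^{iQ}f)|\|_p\lesssim\|f\|_p$ uniformly in $\nu$. The kernel $\kappa_\nu$ is odd, is $O(1/|z|)$, and tends to $1/(8z)$ as $\nu\to\infty$. For $h\in C_c^1(\R)$, dominated convergence therefore gives
\[
\kappa_\nu*h(x)=\int_0^\infty\kappa_\nu(z)\big(h(x-z)-h(x+z)\big)\,dz\longrightarrow\tfrac18Hh(x).
\]
Fatou's lemma now yields the bound for $C_d^\R$.

For periodic $f$, choose a smooth $\omega$ with $\one_{[-1,1]}\le\omega\le\one_{[-2,2]}$. On $\TT$ we have $C_df\le C_d^\R(\omega f)+2\|\omega f\|_{L^1(\R)}$, and the bound for $C_d$ follows.
\end{proof}

\subsection{Splitting by amplitude}

From now on $\delta$ ranges over $\{1,\frac12,\frac14,\dots\}$. Let $\chi$ be the continuous function that vanishes outside $(1,4)$, equals $1$ at $2$, and is affine on $[1,2]$ and on $[2,4]$. Then $\sum_\delta\chi(t/\delta)=1$ for $0<t\le2$. Define
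\[
\Delta_I^\delta h:=\chi\big(m_I(h)/\delta\big)\,\Delta_Ih.
\]
The following properties are immediate:
\begin{align}
&\Delta_Ih=\textstyle\sum_\delta\Delta_I^\delta h\quad\text{if }\av{|h|}_I\le1,\label{sum}\\
&|\Delta_I^\delta h|\le4\delta,\quad\text{and}\quad\Delta_I^\delta h=0\ \text{ unless }\ \delta<m_I(h)<4\delta.\label{size}
\end{align}
We also have
\begin{equation}\label{lip}
|\Delta_I^\delta h-\zeta\Delta_I^\delta g|\lesssim\av{|h-\zeta g|}_I\qquad\text{for }\zeta\in\mathbb C,\ |\zeta|=1.
\end{equation}
Indeed, $\zeta\Delta_I^\delta g=\Delta_I^\delta(\zeta g)$, and $\Delta_I^\delta h=\delta\,\Phi(\av h_{I_+}/\delta,\av h_{I_-}/\delta)$, where
\[
\Phi(z,w):=\tfrac12(z-w)\,\chi(\max\{|z|,|w|\})
\]
is a fixed Lipschitz function on $\mathbb C^2$.

\section{\bf Quantifying the interactions between phases}

For the rest of the paper fix $1<p<\infty$ and $f\in L^p[0,1)$, and set
\[
\G:=\{I\in\D:\av{|f|}_I\le1\}.
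\]
Distant phases are almost orthogonal, while nearby phases have almost the same coefficients.

\begin{lem}\label{inter}
Let $P,Q\in\Q_d$. There is a constant $C_0=C_0(d)$ such that, for all intervals $V\subseteq I$,
\begin{equation}\label{far}
\Big|\int_Ve^{i(Q-P)}\Big|\le C_0\,|I|\,\|Q-P\|_I^{-1/d}.
\end{equation}
If $x\in I\in\G$ and $\zeta=e^{i(Q(x)-P(x))}$, then
\begin{equation}\label{near}
\big|\Delta_I^\delta(e^{iQ}f)-\zeta\Delta_I^\delta(e^{iP}f)\big|\lesssim\min\{\delta,\|Q-P\|_I\}.
\end{equation}
\end{lem}

\begin{proof}
The first estimate is Lemma A of the Appendix. The second follows from \eqref{size} and \eqref{lip}, since $|e^{iQ}-\zeta e^{iP}|\le\|Q-P\|_I$ on $I$.
\end{proof}

\section{\bf Main ingredients}

The first proposition concerns a single phase. For $J\in\D$ and $P\in\Q_d$, let
\[
S^*_{\delta,J,P}(x):=\sup_{\ell}\Big|\sum_{\substack{I\in\G,\ I\subseteq J\\ |I|\le\ell}}\Delta_I^\delta(e^{iP}f)\,a_I(x)\Big|,
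\]
where $\ell$ runs over the dyadic lengths $\ell\le|J|$.

\begin{prop}\label{p1}
For $1<q<\infty$ we have $\int(S^*_{\delta,J,P})^q\lesssim_q\delta^{q/2}|J|$.
\end{prop}

The second proposition says that few phases are relevant. Call a pair $(I,Q)\in\D\times\Q_d$ \emph{$\delta$-heavy} if $m_I(e^{iQ}f)>\delta$.

\begin{prop}\label{p2}
There is $A=A(p,d)>0$ with the following property. For every $\delta$ there are a finite family $\PP_\delta\subset\D\times\Q_d$ and a set $E_\delta\subseteq[0,1)$ such that:
\begin{enumerate}
\item[(i)] $\sum_{(J,P)\in\PP_\delta}|J|\lesssim\delta^{-A}\|f\|_p^p$ and $|E_\delta|\lesssim\delta\|f\|_p^p$;
\item[(ii)] if $(I,Q)$ is $\delta$-heavy and $I\not\subseteq E_\delta$, then some $(J,P)\in\PP_\delta$ satisfies $I\subseteq J$ and $\|Q-P\|_I\lesssim\delta^{-A}$.
\end{enumerate}
\end{prop}

\section{\bf Proof of the Theorem}

We show that $Tf\lesssim1$ outside the set
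\[
F:=\{Mf>1\}\ \cup\ \bigcup_\delta\Big(E_\delta\cup\bigcup_{(J,P)\in\PP_\delta}\{S^*_{\delta,J,P}>\delta^{1/4}\}\Big).
\]
First we estimate its measure. By Proposition \ref{p1} with $q=4(A+1)$ and Chebyshev's inequality,
\[
|\{S^*_{\delta,J,P}>\delta^{1/4}\}|\lesssim\delta^{A+1}|J|.
\]
The maximal theorem and Proposition \ref{p2}(i) then give
\[
|F|\lesssim\|f\|_p^p+\sum_\delta\delta\,\|f\|_p^p\lesssim\|f\|_p^p.
\]

Now fix $x\in[0,1)\setminus F$ and $Q\in\Q_d$. Let $I_0\supset I_1\supset\dots\supset I_K$ be the intervals of $\D$ containing $x$. They all belong to $\G$, so by \eqref{sum},
\[
S(e^{iQ}f)(x)=\sum_\delta\sigma_\delta,\qquad
\sigma_\delta:=\sum_{k=0}^K\Delta_{I_k}^\delta(e^{iQ}f)\,a_{I_k}(x).
\]
Suppose that $\sigma_\delta\ne0$. By \eqref{size} there is a least $l$ for which $(I_l,Q)$ is $\delta$-heavy, and the terms with $k<l$ vanish. Since $x\notin E_\delta$, Proposition \ref{p2}(ii) provides $(J,P)\in\PP_\delta$ with $I_l\subseteq J$ and
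\[
\|Q-P\|_{I_k}\le2^{l-k}\|Q-P\|_{I_l}\lesssim2^{l-k}\delta^{-A}\qquad(k\ge l).
\]
Apply \eqref{near} to each term with $k\ge l$. The factor $\zeta$ does not depend on $k$, so
\begin{align*}
|\sigma_\delta|
&\lesssim\Big|\sum_{k=l}^K\Delta_{I_k}^\delta(e^{iP}f)\,a_{I_k}(x)\Big|
+\sum_{k\ge l}\min\{\delta,2^{l-k}\delta^{-A}\}\\
&\lesssim S^*_{\delta,J,P}(x)+\delta\log(2/\delta)\ \lesssim\ \delta^{1/4}.
\end{align*}
Summing over $\delta$ and taking the supremum over $Q$ gives $Tf(x)\le C_1$, with $C_1=C_1(p,d)$.

Thus $|\{Tf>C_1\}|\lesssim\|f\|_p^p$ for every $f\in L^p[0,1)$. By homogeneity, $T$ is of weak type $(p,p)$, uniformly in $K$, for every $1<p<\infty$. Marcinkiewicz interpolation gives \eqref{model}, and Lemma \ref{red} gives the Theorem.\qed

\section{\bf The proofs of Propositions 1 and 2}

\begin{proof}[\bf Proof of Proposition \ref{p1}]
Put $g=e^{iP}f$ and $\phi(z):=(\delta^2+|z|^2)^{1/2}$ for $z\in\mathbb C$. The second derivative of $\phi$ in any unit direction is at least $\delta^2/\phi^3$. So $\phi$ is convex, and on the disc $|z|\le4\delta$ this second derivative is $\gtrsim1/\delta$. Hence the numbers
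\[
D_I:=\tfrac12\phi(\av g_{I_+})+\tfrac12\phi(\av g_{I_-})-\phi(\av g_I)
\]
are nonnegative, and $D_I\gtrsim|\Delta_Ig|^2/\delta$ whenever $m_I(g)\le4\delta$. By \eqref{size}, it follows that $|\Delta_I^\delta g|^2\lesssim\delta D_I$ for every $I$.

The sum of the $D_I|I|$ telescopes. For $L\in\D$,
\begin{equation}\label{tele}
\sum_{I\in\D,\ I\subseteq L}D_I|I|=\sum_V|V|\,\phi(\av g_V)-|L|\,\phi(\av g_L)\le\int_L|f|.
\end{equation}
Here $V$ runs over the dyadic subintervals of $L$ of length $2^{-K-1}$, and we used $\delta\le\phi(z)\le\delta+|z|$. Now let $L$ be any dyadic interval. Apply \eqref{tele} to the maximal members of $\G$ contained in $L$. They are disjoint, and $|f|$ has average at most $1$ on each, so
\begin{equation}\label{carl}
\sum_{I\in\G,\ I\subseteq L}|\Delta_I^\delta g|^2|I|\lesssim\delta|L|.
\end{equation}

Let $c_I=\Delta_I^\delta g$ if $I\in\G$ and $I\subseteq J$, and $c_I=0$ otherwise. The function $\Psi:=\sum_Ic_Ia_I$ is supported in $J$ and has mean zero. On a dyadic interval $L$, the function $a_I$ is constant if $|I|\ge4|L|$ and has mean zero if $|I|\le2|L|$. Therefore
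\begin{equation}\label{tail}
\Psi-\av\Psi_L=\sum_{|I|\le2|L|}c_Ia_I\qquad\text{on }L.
\end{equation}
Only intervals inside the parent of $L$ contribute to this sum on $L$. Orthogonality and \eqref{carl} thus give $\int_L|\Psi-\av\Psi_L|^2\lesssim\delta|L|$. By the John--Nirenberg inequality, $\int|\Psi|^q\lesssim_q\delta^{q/2}|J|$. Finally, \eqref{tail} with $x\in L$ and $|L|=\ell/2$ shows that $S^*_{\delta,J,P}\le|\Psi|+M\Psi$, and the maximal theorem completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{p2}]
Set
\[
\theta:=\min\{p-1,1\},\qquad N:=\lceil\delta^{-(p+1)/\theta}\rceil,\qquad R:=(4C_0N)^d,
\]
and $A:=d(p+1)/\theta$, so that $N,R\lesssim\delta^{-A}$.

We choose pairs $(J_1,P_1),(J_2,P_2),\dots$ one at a time. A $\delta$-heavy pair $(I,Q)$ is \emph{eligible} if fewer than $N$ of the pairs $(J_k,P_k)$ chosen so far have $J_k\supseteq I$, and each of those satisfies $\|Q-P_k\|_I>R$. At each step choose an eligible pair whose interval is longest. No interval is used more than $N$ times, so the process stops. Let $\PP_\delta$ be the family of chosen pairs.

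A pair that is not eligible never becomes eligible later, so the lengths $|J_j|$ are nonincreasing. The last chosen interval containing a given point therefore lies inside all the earlier ones containing it. Hence $\sum_j\one_{J_j}\le N$. Define
\[
E_\delta:=\Big\{\sum_j\one_{J_j}=N\Big\}.
\]
If $I\not\subseteq E_\delta$, then fewer than $N$ of the $J_j$ contain $I$. Since no pair is eligible at the end, (ii) follows.

For (i), choose a half $V_j$ of $J_j$ and a unimodular constant $\zeta_j$ with $\zeta_j\int_{V_j}e^{iP_j}f>\delta|V_j|$. Put
\[
G:=\sum_j\zeta_je^{iP_j}\one_{V_j},\qquad\Sigma:=\sum_j|V_j|=\frac12\sum_j|J_j|.
\]
Then $|G|\le N$, $\int|G|\le\Sigma$ and $\delta\Sigma\le\int|fG|$. If $k<j$ and $V_k$ meets $V_j$, then $J_k\supseteq J_j$ and $\|P_j-P_k\|_{J_j}>R$. For each $j$ there are fewer than $N$ such $k$. Expanding the square and applying \eqref{far} to $V_k\cap V_j\subseteq J_j$, we get
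\[
\int|G|^2\le\Sigma+2NC_0R^{-1/d}\sum_j|J_j|=2\Sigma.
\]

Let $\mu:=\max\{1,|G|\}$, so that $1\le\mu\le N$. Where $|f|\le\delta\mu/4$, we have $|fG|\le\frac\delta4(|G|+|G|^2)$. Everywhere else,
\[
|fG|\le|f|^p(\delta\mu/4)^{1-p}\mu\le(4/\delta)^{p-1}N^{1-\theta}|f|^p.
\]
Integrating these two bounds gives
\[
\delta\Sigma\le\tfrac34\delta\Sigma+(4/\delta)^{p-1}N^{1-\theta}\|f\|_p^p.
\]
Hence $\Sigma\lesssim\delta^{-p}N^{1-\theta}\|f\|_p^p\le\delta N\|f\|_p^p$. Since $\sum_j|J_j|=2\Sigma$ and $|E_\delta|\le2\Sigma/N$, this proves (i).
\end{proof}

\section{\bf Appendix -- An oscillatory integral estimate}

The following form of van der Corput's lemma is standard (compare \cite{SW}). We include a proof for completeness.

\begin{lemA}
If $Q\in\Q_d$ and $V\subseteq I$ are intervals, then $\big|\int_Ve^{iQ}\big|\lesssim_d|I|\,\|Q\|_I^{-1/d}$.
\end{lemA}

\begin{proof}
Rescale so that $I=[0,1]$. We may assume that $\lambda:=\sup_I|Q'|\ge1$. Put $\varepsilon=\lambda^{-1/d}$, and remove from $V$ all points within $\varepsilon$ of the real part of a complex zero of $Q'$. The removed set has measure at most $2d\varepsilon$.

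If $y$ is a remaining point, $z$ is a zero of $Q'$, and $y'\in I$, then
\[
|y'-z|\le|y-z|+1\le(2/\varepsilon)|y-z|.
\]
Multiplying over the zeros gives $\lambda\le(2/\varepsilon)^{d-1}|Q'(y)|$, that is, $|Q'(y)|\ge2^{1-d}/\varepsilon$. The remaining set is a union of at most $2d$ intervals on which $Q'$ is monotone. On each of them, one integration by parts bounds the integral of $e^{iQ}$ by $3/\inf|Q'|\lesssim_d\varepsilon$.
\end{proof}

\end{document}
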